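\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the hitting time theorem for Shamir's Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $r\geq 3$, let $r$ divide $n$, and reveal the $r$-subsets of $\{1,\ldots,n\}$ one at a time in uniformly random order. Kahn proved the following.

\medskip\noindent
\textbf{Theorem.} \emph{With probability tending to $1$, the revealed sets include a perfect matching as soon as they cover every vertex.}

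\medskip\noindent
We give a short, self-contained proof, which also recovers Kahn's lower bound on the number of perfect matchings. All vertices outside a small random reservoir are matched greedily. Because the reservoir is random, the ways of finishing the job are spread enough that $o(n\log n)$ further random edges contain one of them.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

An \emph{$r$-graph} on $V$ is a collection of $r$-subsets of $V$, called \emph{edges}. A \emph{matching} is a collection of pairwise disjoint edges, and it is \emph{perfect} if it covers $V$. We fix $r\geq 3$, take $V=\{1,\ldots,n\}$ with $n$ a multiple of $r$, and put $\K=\binom Vr$.

Shamir's Problem, recorded by Erd\H{o}s \cite{Erdos} and first studied in \cite{SS}, asks how many random members of $\K$ it takes to produce a perfect matching. About $(n/r)\log n$ are needed just to cover the vertices. Johansson, Kahn and Vu \cite{JKV} showed that $O(n\log n)$ suffice, and Kahn \cite{AsSh} that $(1+o(1))(n/r)\log n$ suffice. The strongest statement of this kind, due for graphs to Bollob\'as and Thomason \cite{BT}, is the main theorem of \cite{Hit}.

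\begin{thm}[Kahn]\label{Main}
Let $A_1,A_2,\ldots$ be a uniformly random ordering of $\K$, let $\HH_t=\{A_1,\ldots,A_t\}$, and let $T$ be the least $t$ for which $\HH_t$ has no isolated vertex. Then w.h.p.\ $\HH_T$ has a perfect matching.
\end{thm}

Kahn obtains this from a counting statement. Write $\Phi(\HH)$ for the number of perfect matchings of $\HH$.

\begin{thm}[Kahn]\label{Count}
In the setting of Theorem~\ref{Main}, w.h.p.
\[
\Phi(\HH_T)\geq \left[e^{-(r-1)}\log n\right]^{n/r}e^{-o(n)}.
\]
\end{thm}

The proof in \cite{AsSh,Hit} deletes edges from $\K$ one at a time and follows $\Phi$ by entropy and martingale arguments, in a process conditioned on an unlikely minimum degree event. As far as I know it is the only proof available. The recent hitting time theorem of Le\'on and Liu \cite{LL} for loose Hamilton cycles adapts the same method.

The purpose of this paper is to give a short proof of both theorems. It involves no deletion process, no entropy and no conditioned model, and it quotes nothing beyond the inequalities of Markov, Chebyshev and Chernoff. The conditional theorem \cite[Theorem~1.5]{Hit}, through which the original proof passes, is neither used nor reproved.

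\medskip\noindent
\emph{The idea.}
The theorem of Frankston, Kahn, Narayanan and Park \cite{FKNP} on spread measures gives the $O(n\log n)$ bound of \cite{JKV} very quickly. It loses a constant factor, however, and the introduction of \cite{Hit} doubts that it could lead to the sharp results. We make the loss harmless by applying that theorem only to a small final piece of the matching.

Suppose that for most sets $R$ of size $s=o(n)$, the edges seen so far contain a matching that covers everything outside $R$ and at most half of $R$. We would be done if new edges supplied a perfect matching of \emph{any one} of the uncovered sets. Choose $R$ at random, and then choose a random perfect matching of the corresponding uncovered set. A given $r$-set lies in $R$ with probability about $(s/n)^r$, and is then used with probability $O(s^{-(r-1)})$. The product is $O(s/n^r)$, and the spread theorem accordingly asks for only about $s\log n$ new edges. That many can be set aside before the hitting time. The supposition itself concerns one $R$ at a time, and a greedy algorithm verifies it.

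\medskip\noindent
\emph{Related work and sources.}
The spread theorem of \cite{FKNP} builds on \cite{ALWZ}. We include a proof, which is the minimal fragment argument of Park and Pham \cite{PP} (see also \cite{TV}) and is not new. Covering all vertices outside a reservoir is the ``cover-down'' step of iterative absorption (see \cite{Mini}). The work closest to ours in method is that of Pham, Sah, Sawhney and Simkin \cite{PSSS} and Kang, Kelly, K\"uhn, Osthus and Pfenninger \cite{KKKOP}. They use random reservoirs to construct spread measures on the perfect matchings of dense hypergraphs, and so determine thresholds up to constant factors. Matching the vertices of low degree first is standard in hitting time proofs; we do this much as Devlin and Kahn \cite{DK} do, and it is also the first step in \cite{AsSh}. What I believe to be new is the use of a spread measure on the final piece alone, with the rest of the matching already present (Lemma~\ref{Finish}), to reach a sharp result.

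\medskip\noindent
\textbf{Usage}

We write ``w.h.p.'' for ``with probability $1-o(1)$,'' and assume that $n$ is large. Logarithms are natural. All asymptotic estimates are uniform in everything except $r$.

For $X\sub V$, $\HH[X]$ is the $r$-graph on $X$ formed by the edges of $\HH$ inside $X$. The \emph{codegree} of two distinct vertices is the number of edges containing both. \emph{Distance} in $\HH$ is measured in the graph that joins pairs of positive codegree. For a finite set $Y$, $Y_p$ contains each element of $Y$ independently with probability $p$. For a binomial variable $\zeta$ with mean $\mu$ we use the Chernoff bounds (see \cite[Theorem~2.1]{JLR})
\begin{equation}\label{Cher}
\pr(\zeta\leq(1-\delta)\mu)\leq e^{-\delta^2\mu/2},
\qquad
\pr(\zeta\geq a)\leq (e\mu/a)^a
\qquad (\delta,a>0).
\end{equation}

\section{Skeleton}\label{Skeleton}

This section reduces the two theorems to four lemmas. Throughout,
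\[
\eps=\frac1{\log\log n},\qquad
p_0=\binom{n-1}{r-1}^{-1}\log n,\qquad
p=\eps p_0,\qquad
s=2\lceil \eps^2n/2\rceil .
\]

Give the members of $\K$ independent labels, uniform in $[0,1]$, and let $A_1,A_2,\ldots$ list $\K$ by increasing label. Let $\HH(c)$ consist of the $r$-sets with label at most $cp_0$, so that its expected degrees are $c\log n$.

Let $Z$ be the set of vertices of degree less than $\sqrt{\log n}$ in $\HH(1-3\eps)$. For $z\in Z$ let $E_z$ be the $r$-set of least label containing $z$, and note that $E_z\in\HH_T$. Put
\begin{equation}\label{WG}
W=V\sm\bigcup_{z\in Z}E_z,\qquad \G=\HH(1-3\eps)[W].
\end{equation}

Call an $r$-graph on a set $W\sub V$ \emph{generic} if
\begin{itemize}
\item[(a)] $|W|\geq n-r\sqrt n$ and $r$ divides $|W|$;
\item[(b)] its degrees lie between $\frac12\sqrt{\log n}$ and $\log^2n$, and its codegrees are at most $2$;
\item[(c)] each $X\sub W$ with $|X|\geq\eps^3n$ contains at least $(1-4\eps)p_0\binom{|X|}r$ of its edges.
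\end{itemize}

\begin{lemma}\label{Generic}
W.h.p.\ $\HH(1-\eps)\sub\HH_T$, the sets $E_z$ $(z\in Z)$ are pairwise disjoint, and the $r$-graph $\G$ of \eqref{WG} is generic.
\end{lemma}

In the other three lemmas, $\G$ is an arbitrary (nonrandom) generic $r$-graph and $W$ is its vertex set.

\begin{lemma}\label{Greedy}
There is $Q=Q(n)=\left[e^{-(r-1)}\log n\right]^{n/r}e^{-O(\eps n)}$ such that every $X\sub W$ with $|W\sm X|\leq 2s$ has a subset $L$ with $|L|\leq\eps^3n$ and $\Phi(\G[X\sm L])\geq Q$.
\end{lemma}

\noindent
For Theorem~\ref{Main} alone one may take $Q=1$ here and below. The lemma is then immediate from (c): let $L$ be the set left uncovered by a maximal matching of $\G[X]$.

For $\F\sub\K[W]$, define
\[
\U(\F)=\{U\sub W:\ |U|\geq s/2,\ \ \Phi((\G\cup\F)[W\sm U])\geq Q\}.
\]
By (a), the members of $\U(\F)$ have sizes divisible by $r$.

\begin{lemma}\label{Cover}
Let $R$ be any $s$-subset of $W$ and let $\F=\K[W]_p$. Then w.h.p.\ $R$ contains a member of $\U(\F)$.
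\end{lemma}

\begin{lemma}\label{Finish}
Let $\U$ be a family of subsets of $W$ whose sizes are at least $s/2$ and divisible by $r$. Suppose that at least half of the $s$-subsets of $W$ contain a member of $\U$. Then w.h.p.\ $\K[W]_p$ contains a perfect matching of some $U\in\U$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{Main} and \ref{Count}]
Condition on $\HH(1-3\eps)$, which determines $Z$, and on the labels of all $r$-sets meeting $Z$. This determines the $E_z$, $W$ and $\G$. By Lemma~\ref{Generic} we may assume that the $E_z$ are disjoint and $\G$ is generic.

The labels of the sets in $\K[W]\sm\G$ are still independent and uniform in $((1-3\eps)p_0,1]$, so each of these sets lies in $\HH(1-\eps)$ with probability at least $2p$. We can therefore couple the process with two independent copies $\F,\F'$ of $\K[W]_p$ in such a way that
\[
\G\cup\F\cup\F'\sub\HH(1-\eps).
\]

By Lemma~\ref{Cover}, the expected fraction of the $s$-subsets of $W$ that contain no member of $\U(\F)$ is $o(1)$. By Markov's inequality this fraction is w.h.p.\ at most $1/2$. Given such an $\F$, Lemma~\ref{Finish} says that w.h.p.\ $\F'$ contains a perfect matching of some $U\in\U(\F)$.

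This matching, the edges $E_z$, and any one of the at least $Q$ perfect matchings of $(\G\cup\F)[W\sm U]$ together form a perfect matching of $V$. Since $E_z\in\HH_T$ and w.h.p.\ $\HH(1-\eps)\sub\HH_T$, we conclude that w.h.p.\ $\Phi(\HH_T)\geq Q$.
\end{proof}

\noindent
\emph{Outline.}
Sections~\ref{Spread} and \ref{Covering} prove Lemmas~\ref{Finish} and \ref{Cover}, the two halves of the argument described in the introduction. The routine Lemmas~\ref{Greedy} and \ref{Generic} are proved in Sections~\ref{Counting} and \ref{Foundation}.

\section{Spread}\label{Spread}

A measure $\nu$ on the subsets of a finite set $Y$ is \emph{$q$-spread} if
\[
\nu(\{S:S\supseteq J\})\leq q^{|J|}\qquad\text{for all }J\sub Y.
\]
We need the following form of the theorem of \cite{FKNP}.

\begin{thm}\label{FKNP}
Let $\nu$ be a $q$-spread probability measure supported on sets of size less than $2^k$, where $k$ is a positive integer. If $C\geq 8$ and $kCq\leq p<1$, then $Y_p$ contains a member of $\supp\nu$ with probability at least $1-8/C$.
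\end{thm}

\begin{proof}[Proof (after \cite{PP})]
We first describe one round. It applies to any $q$-spread measure $\nu$, of total mass possibly less than $1$, that is supported on sets of size less than $2m$. For $X\sub Y$ and $S\in\supp\nu$, let $f(S,X)$ be a smallest set of the form $S'\sm X$ with $S'\in\supp\nu$ and $S'\sub S\cup X$. Note that $f(S,X)\sub S$. We claim that for $X=Y_{Cq}$,
\begin{equation}\label{round}
\E\,\nu(\{S:|f(S,X)|\geq m\})\leq(4/C)^m.
\end{equation}

Write $P(X)$ for the probability that $Y_{Cq}$ equals $X$. Consider the pairs $(X,J)$ such that $|J|\geq m$ and $J=f(S,X)$ for some $S$. Every such $S$ contains $J$, and $J\cap X=\emptyset$. So the left side of \eqref{round} is at most
\[
\sum_{(X,J)}P(X)q^{|J|}\leq\sum_{(X,J)}P(X\cup J)C^{-|J|}\leq C^{-m}\sum_{(X,J)}P(X\cup J).
\]
It remains to check that at most $4^m$ pairs have a given union $X^*$. Any such union contains a member of $\supp\nu$; fix one, say $S^*$. If $X\cup J=X^*$ and $J=f(S,X)$, then $S^*\sub S\cup X$ and $S^*\sm X\sub J$. The minimality of $J$ gives $J=S^*\sm X$. Thus $J$ is one of the at most $4^m$ subsets of $S^*$, and it determines $X=X^*\sm J$. This proves \eqref{round}.

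To finish the round, discard the sets $S$ with $|f(S,X)|\geq m$ and move the mass of every other $S$ to $f(S,X)$. The new measure is $q$-spread, because $f(S,X)\sub S$. Each set in its support has size less than $m$, and its union with $X$ contains a member of the old support.

Now perform $k$ rounds, with $m=2^{k-1},\ldots,2,1$ and independent random sets $X_1,\ldots,X_k$. The expected total mass discarded is at most $\sum_{m\geq1}(4/C)^m\leq 8/C$. So with probability at least $1-8/C$ some mass survives. It then sits on the empty set, which means that $X_1\cup\cdots\cup X_k$ contains a member of the original support. This union is distributed as $Y_{p'}$ with $p'\leq kCq\leq p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Finish}]
Choose $R$ uniformly from the $s$-subsets of $W$ that contain a member of $\U$. Let $U=U(R)$ be such a member, and let $M$ be a uniformly random perfect matching of $\K[U]$. We bound $\pr(J\sub M)$ for $J\sub\K[W]$. We may assume that $J$ consists of $j\geq1$ disjoint edges, and we write $V(J)$ for their union.

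If $J\sub M$ then $V(J)\sub R$. As $R$ is a uniform $s$-set conditioned on an event of probability at least $1/2$,
\[
\pr(V(J)\sub R)\leq 2(s/|W|)^{rj}.
\]
Next fix $R$ with $V(J)\sub U$, and write $|U|=rm$, so that $m\geq s/(2r)$. Then
\[
\pr(J\sub M\mid R)=\prod_{i=0}^{j-1}\binom{r(m-i)-1}{r-1}^{-1}
\leq\prod_{i=0}^{j-1}(m-i)^{-(r-1)}\leq(e/m)^{(r-1)j}.
\]
Here we used $\binom{rt-1}{r-1}\geq t^{r-1}$ and $m(m-1)\cdots(m-j+1)\geq(m!)^{j/m}\geq(m/e)^j$.

It follows that the law of $M$ is $q$-spread, with
\[
q=2\left(\frac{s}{|W|}\right)^r\left(\frac{2er}{s}\right)^{r-1}=O\left(\frac{s}{n^r}\right)=O\left(\frac{\eps^2}{n^{r-1}}\right).
\]
Apply Theorem~\ref{FKNP} with $Y=\K[W]$, $k=\lceil\log_2n\rceil$ and $C=p/(kq)$. Since $p=\Theta(\eps n^{-(r-1)}\log n)$, we have $C=\Omega(1/\eps)\to\infty$, and the lemma follows.
\end{proof}

\section{Proof of Lemma~\ref{Cover}}\label{Covering}

We first use $\G$ to match the few vertices that have too few edges of $\F$ into $R$. We then use $\G$ to match almost everything else outside $R$, and finally use $\F$ to match what remains into $R$.

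Split $R$ into halves $R_1,R_2$. For $x\in W\sm R$ and $i=1,2$, let
\[
\F_i(x)=\left\{S\in\tbinom{R_i}{r-1}:S\cup\{x\}\in\F\right\}.
\]
These families involve different $r$-sets, so they are independent. Their sizes are binomial with mean
\[
\mu=p\binom{s/2}{r-1}=\Theta(\eps^{2r-1}\log n)=(\log n)^{1-o(1)}.
\]
Let $B$ be the set of $x\in W\sm R$ for which $|\F_1(x)|$ or $|\F_2(x)|$ is less than $\mu/2$. Vertices lie in $B$ independently, each with probability at most $2e^{-\mu/8}$ by \eqref{Cher}. With $k=\lceil(\log n)^{1/3}\rceil$, we claim that w.h.p.
\begin{gather}
|B|\leq ne^{-\mu/9},\label{B1}\\
\text{no vertex has $k$ members of $B$ within distance $2$ in $\G$.}\label{B2}
\end{gather}
The first assertion follows from Markov's inequality. By (b), at most $r^2\log^4n$ vertices are within distance $2$ of a given one. So \eqref{B2} fails with probability at most
\[
n\left(2e^{-\mu/8}r^2\log^4n\right)^k\leq ne^{-k\mu/9}=o(1).
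\]

Condition on all the sizes $|\F_i(x)|$, and assume \eqref{B1} and \eqref{B2}. The families $\F_i(x)$ remain independent, and each is uniform among the subsets of $\binom{R_i}{r-1}$ of its size. Steps 1 and 2 do not look at them.

\medskip\noindent
\emph{Step 1.}
Go through the vertices $x\in B$. Whenever $x$ is not yet covered, choose an edge of $\G$ that contains $x$ and is disjoint from the edges already chosen.

This is always possible. An earlier edge that meets an edge at $x$ was chosen for a member of $B$ within distance $2$ of $x$, so there are fewer than $k$ such earlier edges. By the codegree bound, each of them meets at most $2r$ edges at $x$. Finally, $2rk$ is less than the degree of $x$, by (b). We obtain a matching that covers $B$ and has at most $|B|$ edges.

\medskip\noindent
\emph{Step 2.}
Let $X$ be the set of vertices of $W\sm R$ not covered in Step~1. Then $|W\sm X|\leq s+r|B|\leq 2s$, so Lemma~\ref{Greedy} provides $L\sub X$ with
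\[
|L|\leq\eps^3n\qquad\text{and}\qquad\Phi(\G[X\sm L])\geq Q.
\]
Note that $L\cap B=\emptyset$.

\medskip\noindent
\emph{Step 3.}
Go through the vertices $x\in L$. If some $S\in\F_1(x)$ is disjoint from all edges chosen so far (in Step~1 or in this step), choose one such edge $S\cup\{x\}$. Otherwise skip $x$. Then make a second pass through the skipped vertices, following the same rule with $\F_2(x)$.

When we examine $\F_i(x)$, it is independent of everything examined earlier and has at least $\mu/2$ members. Suppose that at most a fraction $\theta\leq 1/r$ of $R_i$ is covered at that moment. Then at most a fraction $r\theta$ of $\binom{R_i}{r-1}$ is unavailable, so
\begin{equation}\label{skip}
\text{$x$ is skipped with conditional probability at most }(r\theta)^{\mu/2}.
\end{equation}

In total, Steps 1 and 3 cover at most
\begin{equation}\label{used}
r(|B|+|L|)=O(\eps^3n)=o(s)
\end{equation}
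vertices. So in the first pass we may take $r\theta=e^{-2}$ in \eqref{skip}. By Markov's inequality, w.h.p.\ at most $ne^{-\mu/9}$ vertices are skipped in that pass.

Assume this is so. The first pass does not touch $R_2$, so by \eqref{B1} at most $2rne^{-\mu/9}$ vertices of $R_2$ are ever covered. Since $|R_2|\geq\eps^2n/2$, in the second pass we may take $r\theta=e^{-\mu/10}$. The probability that some vertex is skipped again is then at most $ne^{-\mu^2/20}=o(1)$.

\medskip
Thus w.h.p.\ all of $L$ is covered. Let $U$ be the uncovered part of $R$. By \eqref{used}, $|U|\geq s/2$. The set $X\sm L$ and the edges chosen in Steps 1 and 3 partition $W\sm U$, so $\Phi((\G\cup\F)[W\sm U])\geq Q$. Hence $U\in\U(\F)$.\qed

\section{Counting}\label{Counting}

\begin{proof}[Proof of Lemma~\ref{Greedy}]
Let $j$ be the least integer with $|X|-rj\leq\eps^3n$. By (a), $rj=(1-O(\eps^2))n$. Choosing disjoint edges one after another and using (c), we see that the number of $j$-edge matchings in $\G[X]$ is at least
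\[
\frac1{j!}\prod_{i=0}^{j-1}(1-4\eps)p_0\binom{|X|-ri}{r}
=\binom{|X|}{rj}\big((1-4\eps)p_0\big)^j\frac{(rj)!}{j!\,r!^j}.
\]
Each of these matchings covers one of the $\binom{|X|}{rj}$ subsets of $X$ of size $rj$. So for some such subset, say $X\sm L$,
\[
\Phi(\G[X\sm L])\geq\big((1-4\eps)p_0\big)^j\frac{(rj)!}{j!\,r!^j}
=\left[(1-4\eps)p_0\frac{(rj/e)^{r-1}}{(r-1)!}\right]^je^{O(\log n)},
\]
by Stirling's formula. The quantity in brackets is $(1-O(\eps))e^{-(r-1)}\log n$. Replacing the exponent $j$ by $n/r$ changes the bound by a factor $(\log n)^{O(\eps^2n)}=e^{O(\eps n)}$, and the lemma follows.
\end{proof}

\section{Foundation}\label{Foundation}

\begin{proof}[Proof of Lemma~\ref{Generic}]
The expected number of isolated vertices in $\HH(1-\eps)$ is $(1+o(1))n^\eps\to\infty$. The probability that two given vertices are both isolated is $1+O(n^{-1}\log n)$ times the product of their individual probabilities. By Chebyshev's inequality there is w.h.p.\ an isolated vertex, and then $\HH(1-\eps)\sub\HH_T$.

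Next, w.h.p.\ $\HH(2)$ has the following properties.
\begin{itemize}
\item It has no isolated vertex, since the expected number is at most $1/n$. In particular it contains every $E_z$.
\item Its degrees are at most $\log^2n$, by \eqref{Cher}.
\item Its codegrees are at most $2$, since the expected number of pairs lying in three edges is $O(n^2(n^{-1}\log n)^3)=o(1)$.
\end{itemize}

Fix any collection of $(1-o(1))\binom{n-1}{r-1}$ members of $\K$. The number $\zeta$ of them that lie in $\HH(1-3\eps)$ is binomial with mean $\lambda\sim\log n$, so
\begin{equation}\label{small}
\pr\big(\zeta<\sqrt{\log n}\big)\leq\sum_{i<\sqrt{\log n}}\lambda^ie^{-\lambda+ip_0}=n^{-1+o(1)}.
\end{equation}
Hence $\E|Z|\leq n^{o(1)}$, and w.h.p.\ $|Z|\leq\sqrt n$.

We claim that w.h.p.\ no two vertices of $Z$ are within distance $4$ in $\HH(2)$. Two such vertices $x,y$ would be joined by a path with $j\leq4$ distinct edges. The expected number of paths of length $j$ in $\HH(2)$, with arbitrary ends, is at most
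\[
n^{j+1}\left[\tbinom{n-2}{r-2}\,2p_0\right]^j=n^{1+o(1)}.
\]
For a given path with ends $x,y$, consider the $r$-sets off the path that contain $x$ but not $y$, and those that contain $y$ but not $x$. These two collections are disjoint, and \eqref{small} applies to each. So, conditioned on the presence of the path, $x$ and $y$ both lie in $Z$ with probability at most $n^{-2+o(1)}$. The claim follows.

Given these properties, the $E_z$ are pairwise disjoint, and (a) holds. Moreover, the edges of $\HH(2)$ at a vertex $x\in W$ meet at most one $E_z$. By the codegree bound, $x$ loses at most $2r$ edges when we pass from $\HH(1-3\eps)$ to $\G$. Since $x\notin Z$, this gives (b).

Finally, let $X\sub V$ with $|X|\geq\eps^3n$. The number of edges of $\HH(1-3\eps)$ in $X$ is binomial with mean $(1-3\eps)p_0\binom{|X|}r=\Omega(\eps^{3r}n\log n)$. By \eqref{Cher}, it is less than $1-\eps$ times its mean with probability at most $\exp[-\Omega(\eps^{3r+2}n\log n)]=o(2^{-n})$. A union bound over $X$ gives (c).
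\end{proof}

\begin{thebibliography}{99}

\bibitem{ALWZ}
R. Alweiss, S. Lovett, K. Wu and J. Zhang, Improved bounds for the sunflower lemma, \emph{Ann. of Math.} \textbf{194} (2021), 795--815.

\bibitem{Mini}
B. Barber, S. Glock, D. K\"uhn, A. Lo, R. Montgomery and D. Osthus, Minimalist designs, \emph{Random Structures \& Algorithms} \textbf{57} (2020), 47--63.

\bibitem{BT}
B. Bollob\'as and A. Thomason, Random graphs of small order, pp.\ 47--97 in \emph{Random Graphs '83}, North-Holland, Amsterdam, 1985.

\bibitem{DK}
P. Devlin and J. Kahn, Perfect fractional matchings in $k$-out hypergraphs, \emph{Electron. J. Combin.} \textbf{24}(3) (2017), P3.60.

\bibitem{Erdos}
P. Erd\H{o}s, On the combinatorial problems which I would most like to see solved, \emph{Combinatorica} \textbf{1} (1981), 25--42.

\bibitem{FKNP}
K. Frankston, J. Kahn, B. Narayanan and J. Park, Thresholds versus fractional expectation-thresholds, \emph{Ann. of Math.} \textbf{194} (2021), 475--495.

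\bibitem{JLR}
S. Janson, T. \L uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, New York, 2000.

\bibitem{JKV}
A. Johansson, J. Kahn and V. Vu, Factors in random graphs, \emph{Random Structures \& Algorithms} \textbf{33} (2008), 1--28.

\bibitem{AsSh}
J. Kahn, Asymptotics for Shamir's Problem, \emph{Adv. Math.} \textbf{422} (2023). arXiv:1909.06834.

\bibitem{Hit}
J. Kahn, Hitting times for Shamir's Problem, \emph{Trans. Amer. Math. Soc.} \textbf{375} (2022), 627--668. arXiv:2008.01605.

\bibitem{KKKOP}
D. Y. Kang, T. Kelly, D. K\"uhn, D. Osthus and V. Pfenninger, Perfect matchings in random sparsifications of Dirac hypergraphs, arXiv:2211.01325.

\bibitem{LL}
J. Le\'on and X. Liu, Hitting time for loose Hamilton cycles in the random hypergraph process, arXiv:2610.29894.

\bibitem{PP}
J. Park and H. T. Pham, A proof of the Kahn--Kalai conjecture, \emph{J. Amer. Math. Soc.} \textbf{37} (2024), 235--243.

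\bibitem{PSSS}
H. T. Pham, A. Sah, M. Sawhney and M. Simkin, A toolkit for robust thresholds, arXiv:2210.03064.

\bibitem{SS}
J. Schmidt and E. Shamir, A threshold for perfect matchings in random $d$-pure hypergraphs, \emph{Discrete Math.} \textbf{45} (1983), 287--295.

\bibitem{TV}
P. Tran and V. Vu, A short proof of Kahn--Kalai conjecture, \emph{Electron. J. Combin.} \textbf{31}(3) (2024), P3.2.

\end{thebibliography}

\end{document}
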